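\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\snorm}[1]{\left\|{#1}\right\|_{\mathsf{spr}}}
\newcommand{\psync}{\mathcal{P}_{\mathsf{sync}}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The spread seminorm and the failure of synchronization\\ on lattices of pulse-coupled oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mirollo and Strogatz conjectured in 1990 that identical integrate-and-fire oscillators with nearest-neighbor excitation on a $d$-dimensional lattice come to fire in unison from almost every initial state. We show that this is false in every dimension $d\ge2$. The first part of the paper confines most of the lattice to a ball of the spread seminorm, and uses it to drive a four-cell pacemaker that is never entrained. Such pacemakers attract open sets of states. They occur in Peskin's model, and they occur at arbitrarily weak coupling. In high dimension larger pacemakers occur for every concave charging curve. The second part computes, for Peskin's model at an explicit coupling, the limiting probability that a synchronized lattice of $N$ cells recovers from random kicks. The transition takes place when about $\sqrt N$ cells are kicked.
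\end{abstract}

{\bf Keywords:} pulse-coupled oscillators, integrate-and-fire model, lattice, spread seminorm, phase transition

{\bf AMS subject classifications:} 34C15, 34D06, 34A37, 92B25

\section{Introduction}

This paper concerns networks of identical pulse-coupled oscillators, which we call cells. In Peskin's model of the cardiac pacemaker~\cite{Peskin}, cell $i$ has a voltage that obeys
\begin{equation}\label{eq:P}
\frac{d}{dt}x_i=S-\gamma x_i,\qquad S>\gamma>0 .
\end{equation}
When $x_i$ reaches $1$ the cell fires. Its voltage returns to $0$ and the voltage of each neighbor rises by $\eps$, which may make that neighbor fire at the same instant. The model and its variants are used for heart cells, neurons, fireflies and wireless clocks; see the surveys~\cite{ACN,MSS}.

Mirollo and Strogatz~\cite{MS} allowed any increasing concave charging curve in place of~\eqref{eq:P}. They proved that under all-to-all coupling almost every initial state leads to firing in unison. They also asked what happens under local coupling, naming the $d$-dimensional lattice, and conjectured that the conclusion is the same. The lattice is our subject here.

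Lattices have been simulated extensively~\cite{CPDA,HH,CWJ}, and Campbell, Wang and Jayaprakash~\cite{CWJ} observed rapid synchronization on them. Simulations on irregular graphs show that irregularity can hinder synchronization~\cite{GDLP}. The closest theorem known to us is that of Vilar and Corral~\cite{VC}, who proved synchronization for directed nearest-neighbor coupling in one dimension. There are further results for other interaction rules, such as inhibitory pulses~\cite{Lyu} and pulses that both delay and advance~\cite{PC,GW}. Asynchronous states are known for other response curves~\cite{GE} and for delayed inhibition~\cite{TWG}. None of these works decides the lattice conjecture in any dimension $d\ge 2$.

Our method has a parallel in the Kuramoto model. D\"orfler and Bullo~\cite{DB} showed that this model phase-locks when the spread
\begin{equation}\label{eq:spread}
\snorm{y}:=\max_i y_i-\min_i y_i
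\end{equation}
of its frequency vector is small enough. Bronski, Carty and DeVille~\cite{BCD} read this condition as a polytope inscribed in a complicated locking region. They paired it with a circumscribed polytope, and used the two in place of the region itself. In particular they used them to locate a phase transition for random frequencies.

Similar bounds hold for the set of voltage profiles that fire in unison. This set contains the spread ball of radius $\eps$, on every connected graph and whatever its size. A single pulse cannot push a synchronized population out of that ball, but two pulses to one cell can. Now take a unit square in the lattice. Each cell outside it has at most one neighbor in the square, so the outside stays in the ball and behaves as one oscillator. Each cell of the square has two neighbors in the square. The two diagonals can therefore take turns: whenever the outside captures one of them, the other expels it again.

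This gives four results. For Peskin's model we construct, in every dimension $d\ge2$, exponentially many open sets of states that never synchronize (Theorem~\ref{thm:peskin}). For every concave charging curve the conjecture fails in all sufficiently high dimensions (Theorem~\ref{thm:high}). For a class of curves that includes~\eqref{eq:P} with $S\ge2\gamma$, it fails in every dimension $d\geq 2$ at arbitrarily small $\eps$ (Theorem~\ref{thm:weak}). Finally, we find the exact limiting probability of recovery from sparse random kicks (Theorem~\ref{thm:pt}).

\begin{remark}
We work on the discrete torus, where all cells have the same equation and the same number of neighbors. No cell is intrinsically faster than another, and the pacemaker is created by the initial state alone.
\end{remark}

\section{Convex geometry and the unison region}

\subsection{Background and the firing rule}

A {\bf charging curve} is a smooth function $f\colon[0,1]\to[0,1]$ with $f(0)=0$, $f(1)=1$, $f'>0$ and $f''<0$. We write $g=f^{-1}$. Each vertex $i$ of a finite graph $G$ carries a voltage $x_i\in[0,1)$. Between events its {\bf phase} $\phi_i=g(x_i)$ increases at unit speed. After a change of time unit, \eqref{eq:P} is the case
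\[
-f''/f'\equiv\ln\frac{S}{S-\gamma}.
\]

\begin{define}
An {\bf event} occurs when some voltage reaches $1$. Let $n_j(F)$ be the number of neighbors of $j$ in a set $F$. The {\bf firing set} is the smallest set $F$ that contains all cells at voltage $1$ and satisfies
\[
x_j+\eps\,n_j(F)\ge1\implies j\in F .
\]
The cells of $F$ are reset to $0$, and every other cell $j$ gains $\eps\,n_j(F)$. An orbit {\bf synchronizes} if at some event every cell fires. We write $\mc N$ for the set of initial states whose orbits never synchronize.
\end{define}

Thus pulses add, and cells that fire together are reset together. The theorem of~\cite{MS} says that $\mc N$ is a null set when $G$ is complete. The lattice conjecture says the same for lattices. Unless stated otherwise, $G$ is the nearest-neighbor torus
\[
\T=(\Z/L\Z)^d,\qquad d\ge2,\quad L\ge8,\quad N=L^d,
\]
and distance means graph distance. We always have $2d\eps<1$. Events then cannot accumulate: if $n$ is the largest number of firings of one cell up to an event at time $t$, then $n-1\le f'(0)t+2d\eps n$.

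Put $\phi_0=g(1-\eps)$. A pulse received at phase $\phi\le\phi_0$ advances the phase by
\[
z(\phi)=g(f(\phi)+\eps)-\phi .
\]
By concavity $z$ is increasing, and
\begin{equation}\label{eq:z}
\frac{\eps}{f'(0)}\le z(\phi)\le z(\phi_0)=1-\phi_0\le\frac{\eps}{f'(1)} .
\end{equation}

\subsection{Inscribed and circumscribed polytopes}

Let $\R^N_0$ be the space of vectors with mean zero. Add a constant to $y\in\R^N_0$ so that its largest entry is $1$, and apply the firing rule to the result. The {\bf unison region} $\mc U_G$ is the set of $y$ for which every cell fires. Its exact shape depends on the graph, but two balls of the seminorm~\eqref{eq:spread} enclose its boundary.

\begin{prop}\label{prop:balls}
If $G$ is connected, has $N\geq 2$ vertices and has maximum degree $\Delta$, then
\[
\{y\in\R^N_0:\snorm y\le\eps\}\subseteq\mc U_G\subseteq\{y\in\R^N_0:\snorm y\le\Delta\eps\}.
\]
Neither radius can be improved.
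\end{prop}

\begin{proof}
If all voltages are at least $1-\eps$, then every neighbor of a firing cell fires, and hence so does all of $G$. A cell below $1-\Delta\eps$ cannot fire. For sharpness, first put one cell at $1$ and the rest at $1-r$. This is a unison state exactly when $r\le\eps$. Next put a cell of degree $\Delta$ at $1-r$ and the rest at $1$. This is a unison state exactly when $r\le\Delta\eps$.
\end{proof}

The inner ball is a multiple of the D\"orfler--Bullo polytope of~\cite{BCD}, and the two test vectors point towards vertices of that polytope. We shall use the inner inclusion on part of the lattice only.

\subsection{Islands and the sea}

\begin{define}
An {\bf island} is a box in $\T$, that is, a product of intervals, with at most three cells on each side. An {\bf archipelago} $D$ is a union of islands at mutual distance at least $3$. Its complement $M$ is the {\bf sea}. A {\bf plaquette} is an island that is a unit square of four cells.
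\end{define}

\begin{lem}\label{lem:geometry}
The sea is connected, and each of its cells has at most one neighbor in $D$.
\end{lem}

\begin{proof}
A cell outside a box has at most one neighbor in it, and no cell is adjacent to two islands. For connectedness, fix an island. All cells at distance $1$ or $2$ from it belong to $M$. The cells at distance $1$ form $2d$ connected faces. Two faces with different coordinate directions are joined through a cell at distance $2$. Since $d\ge2$, opposite faces are joined through a third face. So a path with endpoints in $M$ can be rerouted around each island that it meets.
\end{proof}

The next lemma reduces the sea to a single number. The {\bf autonomous evolution} of $D$ is its evolution with the sea deleted.

\begin{lem}\label{lem:sea}
Suppose that all cells of $M$ have voltage $0$ at time $0$, and that no cell of $D$ fires twice before time $\phi_0$ in the autonomous evolution. Let $t_M$ be the first time at which a cell of $M$ fires. Then $\phi_0\le t_M\le1$, and all of $M$ fires at time $t_M$. If a cell of $D$ with a neighbor in $M$ fires at a time $r<\phi_0$, then $t_M\le1-z(r)$.
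\end{lem}

\begin{proof}
Until a sea cell fires, $D$ follows its autonomous evolution. By Lemma~\ref{lem:geometry}, each sea cell meanwhile receives at most one pulse before time $\phi_0$. After a pulse at time $r$ its voltage is $f(t+z(r))$. By concavity $f(t+z(r))-f(t)$ decreases from the value $\eps$ at $t=r$. Hence for $t<\phi_0$ all sea voltages lie in $[f(t),f(t)+\eps]$, and are below $1$. In other words, the sea stays in the inner ball of Proposition~\ref{prop:balls}, and $t_M\ge\phi_0$.

At time $t_M$ every sea voltage is at least $f(\phi_0)=1-\eps$. Since $M$ is connected, all of $M$ fires. The upper bounds hold because pulses only advance phases.
\end{proof}

We call the period from time $0$ through the event at $t_M$ a {\bf cycle}. Different islands affect each other only through $t_M$.

Our pacemakers are unit cubes, such as plaquettes. If $D$ is an archipelago of unit cubes, split it into the two checkerboard classes $A$ and $B$ of each cube. For a plaquette these are the two diagonals. For an interval $J$, let $X(A,J)$ be the convex set of states that vanish off $A$ and take values in $J$ on $A$. This set has measure zero, but it is reached from an open set.

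\begin{lem}\label{lem:open}
Let $J\subseteq(2d\eps,1)$ be a nonempty open interval. There is a nonempty open set of states that the first event carries into $X(A,J)$. In particular, if $X(A,J)\subseteq\mc N$ then $\mc N$ has nonempty interior.
\end{lem}

\begin{proof}
Fix $x^*\in J$ and a small $\eta\in(0,\eps)$. Take voltages in $(1-\eta,1)$ off $A$, and voltages within $\eta$ of $x^*-2d\eps$ on $A$. The first event occurs after a time $O(\eta)$. The complement of $A$ is connected, because each cell of $B$ has a neighbor in $M$. It therefore fires entirely. Each cell of $A$ receives $2d$ pulses and ends at $x^*+O(\eta)\in J$.
\end{proof}

\section{Invariant polytopes and pacemakers}

\subsection{Peskin's model in every dimension}\label{sec:peskin}

In this subsection we take
\begin{equation}\label{eq:param}
S=2,\qquad\gamma=1,\qquad\eps=\frac5{16d},
\end{equation}
so that $\eps\le5/32$ and $2d\eps=5/8$. We measure time by $s=e^t$, where $t$ is the time in~\eqref{eq:P}, and we set $y_i=2-x_i$ and $Y_i=sy_i$. The dynamics is then piecewise linear:
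\begin{itemize}
\item $Y_i$ is constant between events, and cell $i$ fires as soon as $Y_i\le s$;
\item a pulse at time $s$ lowers $Y_i$ by $\eps s$;
\item a firing at time $s$ resets $Y_i$ to $2s$.
\end{itemize}
A cycle starts at $s=1$. Under the hypothesis of Lemma~\ref{lem:sea} it ends at a time $s=P$ with
\begin{equation}\label{eq:range}
s_0\le P\le2,\qquad s_0:=\frac2{1+\eps}.
\end{equation}
If an island cell fires at $s=u<s_0$, then $P\le2-\eps u$. Let
\[
I=[23/20,\,11/8].
\]
The condition $y_i\in I$ means $x_i\in[5/8,17/20]$.

\begin{lem}\label{lem:plaquette}
Suppose that a plaquette starts a cycle with $y\in I$ on one diagonal and $x=0$ on the other. Then it satisfies the hypothesis of Lemma~\ref{lem:sea}. If the other islands also do, then at the end of the cycle the first diagonal fires with the sea. The second does not, and it is left with $y$ in the interior of $I$.
\end{lem}

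\begin{proof}
Call the diagonals $A$ and $B$. Let $\alpha_1,\alpha_2\in I$ be the values of $y$ on $A$, and put $u=2-\eps(\alpha_1+\alpha_2)$. Then $2-2.75\eps\le u\le2-2.3\eps$. We claim that
\begin{gather}
1.57<u<s_0,\qquad \eps u<0.3,\label{eq:i}\\
\frac{2u}{2-\eps u}>\frac{71}{40},\label{eq:ii}\\
\left(\frac{11}8-\eps u\right)(1+\eps)<\frac{13}8-2\eps .\label{eq:iii}
\end{gather}
For~\eqref{eq:i}, note that $2-2.75\cdot\frac5{32}>1.57$, that $(2-2.3\eps)(1+\eps)<2$, and that $\eps(2-2.3\eps)<0.26$. Inequality~\eqref{eq:ii} is equivalent to $u(2+1.775\eps)>3.55$. The left side of this is at least $4-1.95\eps-4.89\eps^2>3.57$. Since $u>1.57$, inequality~\eqref{eq:iii} follows from $1.805\eps-1.57\eps^2<1/4$. The left side of this is increasing on $[0,5/32]$ and is less than $0.244$ at the endpoint.

The cells of $A$ fire at $s=\alpha_1$ and $s=\alpha_2$. Their pulses leave both cells of $B$ with $Y=u$. As $u>11/8$, these pulses do not trigger $B$. The cells of $B$ then fire at $s=u<s_0$, after which
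\[
Y=2\alpha_i-2\eps u\ \text{ on }A,\qquad Y=2u\ \text{ on }B .
\]
By~\eqref{eq:i} both values exceed $2-\eps u$, which in turn exceeds $s_0$. So Lemma~\ref{lem:sea} applies, $s_0\le P\le 2-\eps u$, and the plaquette does not fire again before $P$.

At $s=P$ a cell of $A$ has, by~\eqref{eq:range} and~\eqref{eq:iii},
\[
y=\frac{2\alpha_i-2\eps u}P\le\left(\frac{11}8-\eps u\right)(1+\eps)<1+(2d-2)\eps .
\]
It has $2d-2$ neighbors in the sea, so it fires. A cell of $B$ then receives $2d$ pulses, which leave it at $y=2u/P-5/8$. This value is at most $u(1+\eps)-5/8<11/8$. By~\eqref{eq:ii} it is greater than $71/40-5/8=23/20$. In particular it is greater than $1$, so the cell does not fire.
\end{proof}

\begin{thm}\label{thm:peskin}
Let $d\ge2$ and $L\ge8$, and assume~\eqref{eq:param}. For every nonempty archipelago of plaquettes there is a nonempty open subset of $\mc N$ on which, after the first event,
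\begin{enumerate}
\item the sea fires in unison forever;
\item each cell of each plaquette fires three times in every two cycles.
\end{enumerate}
Consequently $\mc N$ contains at least $2^{\lfloor L/4\rfloor^d}-1$ disjoint nonempty open sets with different long-time behavior, and the lattice conjecture is false.
\end{thm}

\begin{proof}
Let $J=(5/8,17/20)$. By Lemma~\ref{lem:plaquette}, one cycle maps $X(A,J)$ into $X(B,J)$ and maps $X(B,J)$ into $X(A,J)$. No event in these cycles includes both diagonals of a plaquette. Each plaquette cell fires once inside every cycle, and once more at the end of every second cycle. Lemma~\ref{lem:open} supplies the open set. For the count, place parallel plaquettes at any nonempty subset of the points of $\{0,4,\dots,4\lfloor L/4\rfloor-4\}^d$.
\end{proof}

\begin{example}
Take the square lattice, so that $\eps=5/32$, with a single plaquette. Here $P=2-\eps u$. After one cycle the two excited cells have a common value $y=\alpha$, and each later cycle acts by
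\[
\alpha\mapsto\frac{2u}{2-\eps u}-\frac58,\qquad u=2-2\eps\alpha .
\]
This map sends $I$ into itself, with slope of absolute value less than $1/2$. Its fixed point $\alpha\approx1.226$ gives an attracting periodic orbit. So in a synchronized lattice of any size, raising two diagonally adjacent cells from $0$ to $3/4$ destroys synchrony permanently.
\end{example}

\subsection{Arbitrary charging curves in high dimension}

When $f$ is strongly concave, two pulses in the middle of a cycle may advance a cell less than one pulse near its end. A larger cube makes up the difference.

\begin{thm}\label{thm:high}
For every charging curve $f$ there is $d_0$ such that $\mc N$ has nonempty interior whenever $d\ge d_0$, $L\ge8$ and $0.6\le2d\eps\le0.9$.
\end{thm}

\begin{proof}
Fix an integer $k>f'(0)/f'(1)$, take $d\ge k$, and let $D$ be a $k$-dimensional unit cube. Each of its cells has $k$ neighbors in the opposite checkerboard class and $2d-k$ neighbors in the sea. Put $w=2d\eps$ and $J=(w,w+0.05)$. The implied constants below depend only on $f$ and $k$, and $\eps$ is small when $d$ is large.

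Start in $X(A,J)$. A cell $i\in A$ fires at time $t_i=1-g(x_i)$, which is bounded away from $0$ and $1$. A cell $j\in B$ receives $k$ pulses at such times, none of which triggers it. It then fires at a time $u_j=1-O(\eps)$. By~\eqref{eq:z},
\[
u_j\le1-\frac{k\eps}{f'(0)}<1-\frac{\eps}{f'(1)}\le\phi_0 .
\]
The pulses from $B$ change the phases on $A$ by $O(\eps)$. So in the autonomous evolution, at all times in $(t_i,1]$, cell $i$ has voltage at most $0.95+O(\eps)<1$. Hence no cell fires twice, and Lemma~\ref{lem:sea} applies.

At the time $t_M=1-O(\eps)$, cell $i\in A$ has voltage $x_i+O(\eps)$, and it receives $w-k\eps$ from the sea. The total is at least $1.2-O(\eps)$, so the cell fires. A cell $j\in B$ is left with voltage $f(t_M-u_j)+w$, which lies in $J$. Thus a cycle maps $X(A,J)$ into $X(B,J)$, and symmetrically. Both sets lie in $\mc N$, and Lemma~\ref{lem:open} applies.
\end{proof}

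\subsection{Weak coupling}

In the last two theorems the total input $2d\eps$ to a cell is of order one. One might hope that the conjecture survives when the input is small. It does not.

\begin{thm}\label{thm:weak}
Let $d\ge2$, and let $f$ be a charging curve with $-f''/f'\le\ln2$, for instance~\eqref{eq:P} with $S\ge2\gamma$. There is an open set $E\subseteq(0,1/(2d))$, with $0$ in its closure, such that $\mc N$ has nonempty interior for every $\eps\in E$ and every $L\ge8$.
\end{thm}

The pacemaker is again a plaquette, but now each diagonal needs of order $1/\eps$ cycles to gain a full period on the sea. Small errors could grow during this time, so the proof needs a stability estimate. We give it in Appendix~\ref{app:weak}.

\begin{remark}
The three proofs use the lattice only through Lemma~\ref{lem:geometry} and the numbers of neighbors of the island cells. So the sets $\mc N$ also have nonempty interior on $\{1,\dots,L\}^d$ with free boundary: place one island at distance at least $2$ from the boundary.
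\end{remark}

\section{Synchronization probabilities and closest pairs}

We now ask how easily a pacemaker arises by chance. We return to the parameters~\eqref{eq:param} and the notation of Section~\ref{sec:peskin}.

\begin{define}
Starting from $x\equiv0$, {\bf kick} each cell independently with probability $p$. A kicked cell is given a voltage in $[5/8,17/20]$, and these voltages may be chosen in any way. Let $\psync(p)$ be the probability that the resulting orbit synchronizes.
\end{define}

When kicks are sparse, the outcome is decided by the closest pairs of kicked cells. Two cells at distance at most $2$ are adjacent, or are the ends of a row of three, or form a diagonal of a plaquette. Lemma~\ref{lem:plaquette} covers the last case. The other cases heal.

\begin{lem}\label{lem:heal}
Consider an island of one of the following types at the start of a cycle:
\begin{enumerate}
\item one cell with $y\in I$;
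\item a row of three cells, with $y\in I$ at the ends and $x=0$ in the middle;
\item two adjacent cells with $y\in I$.
\end{enumerate}
Suppose that each other island is of one of these types or is as in Lemma~\ref{lem:plaquette}. Then Lemma~\ref{lem:sea} applies in every cycle, and the island has joined the sea after at most two cycles.
\end{lem}

\begin{proof}
In each case below no cell fires a second time before $s=2$ in the autonomous evolution. So Lemma~\ref{lem:sea} applies and~\eqref{eq:range} holds. Cells that fire with the sea can be counted as sea cells in the next cycle.

(1) The cell fires at $s=\alpha\in I$ and then has $Y=2\alpha>2$. At the end of the cycle
\begin{equation}\label{eq:single}
y=\frac{2\alpha}P\le\frac{11}8(1+\eps)<\frac{13}8=1+2d\eps ,
\end{equation}
so it fires with the sea.

(2) As in Lemma~\ref{lem:plaquette}, the ends fire at $\alpha_1,\alpha_2$, the middle fires at $u$, and $P\le2-\eps u$. An end then has $Y=2\alpha_i-\eps u>2$. The average of~\eqref{eq:iii} and~\eqref{eq:single} shows that at $s=P$ it has
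\[
y\le\left(\frac{11}8-\frac{\eps u}2\right)(1+\eps)<\frac{13}8-\eps=1+(2d-1)\eps .
\]
So both ends fire with the sea. The middle is left at $y=2u/P-5/8\in I$, and becomes an island of type (1).

(3) Let the values be $\alpha_1\le\alpha_2$. Suppose first that the second cell does not fire with the first. It then fires at $\beta=\alpha_2-\eps\alpha_1>\alpha_1$, and the two values of $Y$ become $2\alpha_1-\eps\beta>2$ and $2\beta$. At $s=P$ both cells have
\[
y\le\beta(1+\eps)\le\left(\frac{11}8-\eps\right)(1+\eps)<\frac{13}8-\eps ,
\]
so both fire with the sea.

Suppose instead that the two cells fire together at $\alpha_1$. They then have equal voltages. Either both fire with the sea, or both are left with
\[
1<y\le\frac{11}8(1+\eps)-\frac58+\eps<1.13 .
\]
In the second case they fire together in the next cycle, after which $Y>2$. At the end of that cycle $y<1.13(1+\eps)<13/8-\eps$, and they fire with the sea.
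\end{proof}

\begin{thm}\label{thm:pt}
Fix $d\ge2$ and assume~\eqref{eq:param}. Let $L\to\infty$ and $p\to0$ in such a way that $Np^2\to\mu\in[0,\infty]$ and $Np^3\to0$. Then
\[
\psync(p)\to e^{-d(d-1)\mu}.
\]
\end{thm}

\begin{proof}
Outside an event of probability $O(Np^3)$, no three kicked cells are at pairwise distances at most $6$. Suppose that this holds. For each pair of kicked cells at distance at most $2$, take the smallest box containing the pair. Take each remaining kicked cell as a box by itself. These boxes have diameter at most $2$. If two of them were within distance $2$, one would contain a pair, and we would have a forbidden triple. So they form an archipelago. By Lemmas~\ref{lem:plaquette} and~\ref{lem:heal}, the orbit synchronizes if and only if no diagonal of a plaquette has both of its cells kicked.

Let $Q$ be the probability that no diagonal has both cells kicked, so that $\psync(p)=Q+O(Np^3)$. There are $K=d(d-1)N$ diagonals, and $O(N)$ pairs of diagonals share a cell. The Harris and Janson inequalities~\cite[Theorem 8.1.1]{AS} bound the probability that a random subset contains no member of a given family of sets. Here they read
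\[
(1-p^2)^K\le Q\le\exp\left(-Kp^2+O(Np^3)\right).
\]
Both bounds tend to $e^{-d(d-1)\mu}$.
\end{proof}

\begin{remark}
About $Np$ cells are kicked. So with probability tending to one the lattice recovers from $o(\sqrt N)$ kicks, and it never recovers when $\sqrt N\ll Np\ll N^{2/3}$. In the second regime the kicked cells are a vanishing fraction of the lattice.
\end{remark}

\section{Conclusions}

We have answered the lattice question of Mirollo and Strogatz in the negative for every $d\ge2$. The inscribed spread ball allowed us to treat almost the whole lattice as one oscillator, uniformly in its size. What remained was a problem for a few cells. The resulting pacemakers attract open sets of states and occur at arbitrarily weak coupling. For the parameters~\eqref{eq:param} they also govern the recovery from sparse random kicks.

Two questions remain. First, our theorems do not cover strongly concave charging curves in low dimension, and the conjecture may hold for some of these. Second, we do not know the probability of synchronization when all $N$ voltages are independent and uniform. Our open sets have exponentially small volume, so they do not conflict with the simulations in~\cite{CWJ}. For such initial states there is no sea to begin with, and Lemma~\ref{lem:sea} cannot be applied directly.

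\appendix

\section{Proof of Theorem~\ref{thm:weak}}\label{app:weak}

Let $D=A\cup B$ be one plaquette. Each of its cells has $q=2d-2\ge2$ neighbors in the sea. Put
\[
\delta=\frac{\eps}{2f'(1)},\qquad Z(\phi)=\frac{2f'(1)}{f'(\phi)} .
\]
Then $Z(1)=2$ and $0<Z'\le(\ln2)Z$, so
\begin{equation}\label{eq:Z}
2^\phi\le Z(\phi)\le2\qquad(0\le\phi\le1).
\end{equation}
Extend $f$ smoothly to a slightly larger interval on which $f'>0$. The advance caused by $n$ simultaneous pulses is
\[
z_n(\phi)=g(f(\phi)+n\eps)-\phi=n\delta Z(\phi)+O(\delta^2),
\]
with a remainder that is smooth in $(\phi,\delta)$.

\medskip\noindent{\bf Step 1: the cycle map.}
Start a cycle with both cells of $A$ at phase $a$ and both cells of $B$ at phase $b<a$. Suppose for now that $A$, $B$ and the sea fire in this order, at three distinct times. These times are
\[
t_A=1-a,\qquad t_B=1-b-z_2(b+t_A),\qquad t_M=1-z_1(t_B).
\]
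The last formula holds because $z_1$ is increasing, so the sea neighbors of $B$ are the most advanced sea cells. Just before $t_M$ the phases are
\[
\bar a=t_M-t_A+z_2(t_B-t_A),\qquad\bar b=t_M-t_B .
\]
Define $\Phi_\delta(a,b)=(\bar a+z_q(\bar a),\,\bar b+z_q(\bar b))$. Then $\Phi_\delta=\mathrm{id}+\delta v+\delta^2R$, where $R$ is smooth in $(a,b,\delta)$ and $v=(v_a,v_b)$ is given by
\begin{align*}
v_a&=qZ(a)+2Z(a-b)-Z(1-b),\\
v_b&=qZ(b)+2Z(1-a+b)-Z(1-b).
\end{align*}
We first study the flow of $v$, with time variable $\tau$. In Step 4 we check the assumed firing order.

\medskip\noindent{\bf Step 2: an orbit that exchanges the diagonals.}
For this step only, extend $Z$ by constants outside $[0,1]$, so that $1\le Z\le2$. Then $v_a,v_b\ge q$. With $c=Z(1-b)\le2$ we also have
\[
\frac{v_b}{v_a}\ge\frac{q+2-c}{2q+4-c}\ge\frac q{2q+2}\ge\frac13 .
\]
Follow the solution from $(a_0,0)$ until $a=1$. The final value of $b-a_0$ is continuous in $a_0$. It is positive for $a_0=0$ and negative for $a_0=1$. So there is a solution that runs from $(a_*,0)$ to $(1,a_*)$ in some time $T>0$, with $0<a_*<1$. The bound on $v_b/v_a$ gives $a_*\ge(1-a_*)/3$, that is, $a_*\ge1/4$.

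Along this solution $0\le b\le a_*\le a\le1$, and $a-b$ stays in a compact subset of $(0,1)$. Every argument of $Z$ lies in $[0,1]$, so the solution does not depend on the extension. From now on we use the smooth one.

\medskip\noindent{\bf Step 3: stability.}
Along this solution write
\[
Z_1=Z(a),\quad Z_2=Z(b),\quad Z_3=Z(a-b),\quad Z_4=Z(1-a+b),\quad Z_5=Z(1-b),
\]
and let
\[
W=v_a+v_b=q(Z_1+Z_2)+2Z_3+2Z_4-2Z_5 .
\]
Since $a+b$ increases by $1$ in total, $\int_0^TW\,d\tau=1$. We claim that
\begin{equation}\label{eq:four}
qZ_1+2Z_3\le W,\qquad 2Z_3\le\tfrac12W,\qquad 2Z_4\le\tfrac35W,\qquad qZ_2+2Z_4+Z_5\le\tfrac97W .
\end{equation}
The first holds because $qZ_2+2Z_4\ge4\ge2Z_5$. The second follows from the first, because $Z_1\ge Z_3$.

For the third, \eqref{eq:Z} gives $Z_1\ge2^{1/4}$ and $Z_2Z_3\ge2^{a}\ge2^{1/4}$. Hence $Z_1+Z_2+Z_3\ge2^{1/4}+2^{9/8}>10/3$, and so $W>8/3+2Z_4$. As $Z_4\le2$, this gives $2Z_4\le\frac35W$.

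For the fourth, \eqref{eq:Z} gives $Z_3Z_4\ge2$, so $W\ge2\cdot2^{1/4}+2+4\sqrt2-4>6$. Therefore
\[
qZ_2+2Z_4+Z_5-W=3Z_5-qZ_1-2Z_3\le4-2\cdot2^{1/4}<\tfrac{12}7<\tfrac27W .
\]

Now use $0<Z'\le(\ln2)Z$. The derivative $\partial_bv_a=Z'(1-b)-2Z'(a-b)$ is a difference of two positive terms, each at most $2Z_3\ln2$. So~\eqref{eq:four} gives the entrywise bound
\[
\begin{pmatrix}|\partial_av_a|&|\partial_bv_a|\\|\partial_av_b|&|\partial_bv_b|\end{pmatrix}
\le(\ln2)\,W\,\mathbf{B},\qquad
\mathbf{B}=\begin{pmatrix}1&1/2\\3/5&9/7\end{pmatrix}.
\]
Let $\xi=\partial a/\partial a_0$ and $\zeta=\partial b/\partial a_0$, taken at fixed $\tau$. Their initial values are $1$ and $0$. By comparison with the linear system, $(|\xi|,|\zeta|)^t\le e^{(\ln2)\mathbf B}(1,0)^t$ on $[0,T]$. The eigenvalues of $\mathbf B$ are $8/7\pm r$, where $r^2=1/49+3/10$, so that $r\approx0.566$. Thus
\begin{equation}\label{eq:gain}
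|\zeta|\le\frac35\cdot2^{8/7}\cdot\frac{\sinh(r\ln2)}r<0.6\cdot2.209\cdot0.712<0.95 .
\end{equation}
Moreover $\partial_av_a>0$. So as long as $\xi>0$ we have $\xi\ge1-\frac12(0.95)\ln2>0$, and hence $\xi>0$ on all of $[0,T]$.

It follows that the map
\[
H(a_0,\tau)=\bigl(a(\tau)-1,\ b(\tau)-a_0\bigr)
\]
has a nondegenerate zero at $(a_*,T)$. Indeed its Jacobian determinant there is $\xi v_b+(1-\zeta)v_a>0$.

\medskip\noindent{\bf Step 4: the discrete orbit.}
For a large integer $m$ put $\delta=\tau/m$ and $(a_k,b_k)=\Phi_\delta^k(a_0,0)$. This is a consistent one-step scheme for $v$ with a smooth remainder. Its iterates approximate the flow uniformly for $k\le m$. Applying the same fact to the variational equations, $(a_m,b_m)$ converges to $(a(\tau),b(\tau))$ in $C^1$ as a function of $(a_0,\tau)$ near $(a_*,T)$. Hence
\[
H_m(a_0,\tau)=\bigl(a_m-1-q\delta,\ b_m+z_2(b_m)-a_0\bigr)
\]
converges to $H$ in $C^1$. For large $m$ it therefore has a zero $(a^{(m)},\tau_m)$, and these zeros tend to $(a_*,T)$. Let $\eps_m=2f'(1)\tau_m/m$, so that $\eps_m\to0$.

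We check that these iterates describe a true orbit for $\eps=\eps_m$ and large $m$. The differences $a_k-b_k$ are bounded away from $0$ and $1$. So in each cycle $A$ fires strictly before $B$, and neither diagonal triggers the other. Next,
\[
t_B=1-b-2\delta Z(1-a+b)+O(\delta^2),\qquad\phi_0=1-2\delta+O(\delta^2).
\]
Here $b\ge0$, and $Z(1-a+b)-1$ is bounded below by a positive constant, by~\eqref{eq:Z}. Hence $t_B<\phi_0$.

The $a_k$ increase with $k$. Near $a=1$ we have $v_a\ge qZ(a)-o(1)=2q-o(1)$. Since $a_m=1+q\delta$, it follows that $a_k<1$ for all $k<m$. In the last cycle,
\[
\bar a=a_m-2q\delta+O(\delta^2)<1<a_m .
\]
Also $b_k\le a_*+o(1)<1$. So no plaquette cell fires a second time before $t_M$, and Lemma~\ref{lem:sea} applies in every cycle. The sea triggers neither diagonal in the first $m-1$ cycles, and it triggers $A$ at the end of cycle $m$. At that event $B$ receives two additional pulses from $A$, and is left at the phase
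\[
\rho(a_0):=b_m+z_2(b_m).
\]
For $a_0=a^{(m)}$ this is the initial state with $A$ and $B$ exchanged.

\medskip\noindent{\bf Step 5: open sets.}
At fixed $\eps=\eps_m$ we have $\rho'(a^{(m)})\to\zeta(T)$. By~\eqref{eq:gain}, $a^{(m)}$ is an attracting fixed point of $\rho$ for large $m$. The finitely many inequalities in Step 4 are strict. So the attracting fixed point and its firing order persist for all $\eps$ in an open interval around $\eps_m$. Let $E$ be the union of these intervals. It does not depend on $L$.

Fix $\eps\in E$. Start with the two cells of $A$ at phases close to the fixed point, not necessarily equal, and with all other cells at $0$. Two pulses in quick succession have nearly the effect of two simultaneous pulses. So the same strict inequalities hold for $m$ cycles, and at the end of cycle $m$ both cells of $A$ fire with the sea. The two cells of $B$ started equal and have received the same pulses. They therefore have a common phase, which is close to the fixed point. From then on the orbit is governed by $\rho$, and it never synchronizes.

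Thus $X(A,J)\subseteq\mc N$ for a small open interval $J$ of voltages near $f(a_*)$. For large $m$ this interval lies in $(2d\eps,1)$, and Lemma~\ref{lem:open} completes the proof. \qed

\end{document}
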